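\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\E}{\mathbb{E}}

\title{\large \bf Hypercube variants whose diameter is within one of the minimum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-dimensional bijective connection graph, or twisted hypercube, consists of two such graphs of dimension $n-1$ and a perfect matching between them. Zhu constructed examples of diameter $(1+o(1))n/\log_2 n$, and the best bound known so far, attained by random constructions, is $n/\log_2 n+O(n/(\log_2 n)^2)$. We reduce the error term to $2+o(1)$. More precisely, there is a sequence of these graphs $T_n$, each made of two copies of its predecessor, such that for all large $n$ the diameter of $T_n$ exceeds the minimum possible by at most $1$. For infinitely many $n$ it equals the minimum. We also show that the diameter of a random twisted hypercube is concentrated on at most two values, and on the single value $\lceil n/\log_2 n\rceil+1$ for a set of $n$ of density one. The last section gives an explicit family in which paths of length $n/\log_2 n+O(n/(\log_2 n)^2)$ can be found in time polynomial in $n$.
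\end{abstract}

\section{Introduction}

The diameter of an interconnection network measures the worst delay that a message can suffer. The hypercube $Q_n$ has $2^n$ vertices, degree $n$ and a convenient recursive structure, but its diameter $n$ is large for a graph of this order and degree. Many networks have been designed to keep the first three features and shorten the distances. A common framework for them is the class of {\em bijective connection graphs} (BC graphs) of Fan and He \cite{FH}, also known as twisted hypercubes. The BC graph of dimension $0$ is a single vertex. A BC graph of dimension $n$ is formed by joining two disjoint BC graphs of dimension $n-1$ by a perfect matching. Throughout the paper, $\log$ means $\log_2$.

The twisted cubes \cite{AP}, crossed cubes \cite{Efe} and M\"obius cubes \cite{CL} have diameter roughly $n/2$, and the spined cubes \cite{ZFJZ} have diameter roughly $n/3$. Counting gives a lower bound of about $n/\log n$, and Zhu \cite{Zhu} was the first to match it asymptotically. His upper and lower bounds show that his Z-cube $H_n$ has diameter
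$$\frac{n}{\log n}+(2+o(1))\frac{n\log\log n}{\log^2 n}.$$

Later work used random matchings. Dudek, P\'erez-Gim\'enez, Pra{\l}at, Qi, West and Zhu \cite{DPPQWZ} proved that if all the matchings are uniform and independent, then with high probability the diameter is
$$\frac{n}{\log n}+O\left(\frac{n}{\log^2 n}\right).$$
Benjamini, Dikstein, Gross and Zhukovskii \cite{BDGZ} obtained the same bound when the two halves are identical at every step. Arag\~ao, Collares, Dahia and Marciano \cite{ACDM} allowed an arbitrary joint distribution of the halves, with error term $O(n\log\log n/\log^2 n)$. To our knowledge, no family of BC graphs has been shown to have error term $o(n/\log^2 n)$. How small can it be?

We determine the minimum diameter up to an additive error of $1$. Let
$$\lambda(n)=\min\{D\ge 1: Dn^{D-1}\ge 2^{n-1}\}.$$
It is easy to see that every $n$-dimensional BC graph has diameter at least $\lambda(n)$. Our main result, Theorem \ref{main}, gives a sequence of BC graphs $T_n$, with $T_n$ made of two copies of $T_{n-1}$, such that
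$$\diam(T_n)\le\lambda(n)+1\le\frac{n}{\log n}+2+o(1)$$
for all large $n$. Moreover, $\diam(T_n)=\lambda(n)$ for infinitely many $n$. For the random models, Theorem \ref{random} shows that with high probability
$$\left\lceil\frac{n-5}{\log n}\right\rceil+1\le\diam(G_n)\le\left\lceil\frac{n+\log\log n}{\log n}\right\rceil+1,$$
whatever the joint distribution of the halves. This sharpens the diameter estimates of \cite{ACDM,BDGZ,DPPQWZ}.

The general plan, growing balls around two vertices and linking them by a random edge, is that of Bollob\'as and Fernandez de la Vega \cite{BF} for random regular graphs. The difficulty here is that most edges stay inside comparatively small subcubes, whose matchings may be strongly dependent. Our main lemma shows that, in spite of this, every vertex reaches $(1-o(1))n^t$ vertices in $t$ steps, for $t$ almost as large as $n/\log n$. To come within $1$ of the optimum for every large $n$, we also set aside a few edges and use them to repair the pairs that the random edges leave too far apart.

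Section 2 contains the definitions and the lower bound. Section 3 constructs $T_n$ and bounds its diameter, and Section 4 treats random twisted hypercubes. The construction of $T_n$ is probabilistic. In Section 5 we therefore add an explicit family whose error term is smaller than that of $H_n$, together with some open questions.

\section{The cubes $G_n$ and $R_n$}

We write $Z_2^n$ for the set of binary strings of length $n$, juxtaposition for concatenation, and $[n]$ for $\{1,\dots,n\}$. For $a\in Z_2^{n-k}$, the set $aZ_2^k$ is a {\em $k$-subcube} of $Z_2^n$. If $k\ge1$, its {\em halves} are $a0Z_2^{k-1}$ and $a1Z_2^{k-1}$. A BC graph on $Z_2^n$ is specified by a perfect matching between the halves of each subcube. The edges between the halves of a $k$-subcube have {\em level} $k$, so every vertex lies on one edge of each level in $[n]$.

Given permutations $\phi_k$ of $Z_2^{k-1}$ for $k\ge1$, we obtain a BC graph of each dimension by joining $a0x$ to $a1\phi_k(x)$ for all $k$, $a$ and $x\in Z_2^{k-1}$. Following \cite{BDGZ}, we call these graphs the {\em duplicubes} of the sequence $(\phi_k)$. Each consists of two copies of the previous one and a perfect matching.

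For a vertex $v$ and a word $w=w_1\cdots w_t$ over $[n]$, let $v\cdot w$ be the end of the walk from $v$ whose edges have levels $w_1,\dots,w_t$. We write $|w|=t$ and $w[i,j]=w_i\cdots w_j$, and call the words $w[i,j]$ {\em factors} of $w$. The next two facts are immediate by induction.

\begin{obs}\label{obs}
If $w$ is a word over $[k]$, then $v\mapsto v\cdot w$ permutes each $k$-subcube. Any two vertices of a $k$-subcube are at distance at most $k$.
\end{obs}

Put
$$\mu(n,D)=\frac{Dn^{D-1}}{2^{n-1}},$$
so that $\lambda(n)$ is the least $D$ with $\mu(n,D)\ge1$. Clearly
\begin{equation}\label{step}
\mu(n,D+1)>n\,\mu(n,D).
\end{equation}
If $D=n/\log n+\theta$, then $\mu(n,D)=2Dn^{\theta-1}$. Hence for $n\ge5$,
\begin{equation}\label{lambda}
\mu\left(n,\left\lceil\frac{n+\log\log n}{\log n}\right\rceil\right)\ge2
\qquad\text{and}\qquad
\frac{n}{\log n}<\lambda(n)\le\left\lceil\frac{n+\log\log n}{\log n}\right\rceil.
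\end{equation}

\begin{lem}\label{lower}
Every BC graph of dimension $n\ge2$ has diameter at least $\lambda(n)$.
\end{lem}
\begin{proof}
Let $D$ be the diameter and fix a vertex $v$. Each of the $2^{n-1}$ vertices in the other half equals $v\cdot w$ for a word $w$ of length at most $D$ that contains the letter $n$ and has no two equal consecutive letters. There are at most $\sum_{t=1}^D t(n-1)^{t-1}\le Dn^{D-1}$ such words.
\end{proof}

We use two random models. The first includes all the models of \cite{ACDM,BDGZ,DPPQWZ} mentioned above.

\begin{definition}
A {\em random twisted hypercube} $G_n$ is a random BC graph on $Z_2^n$ in which, for each subcube, the matching between its halves is uniformly distributed conditional on the graphs induced by these two halves.
\end{definition}

In the second model a few edges are set aside. For $k\ge8$, write $\lfloor\log k\rfloor$ zeros followed by the binary expansion of $k$, and let $c_k$ be the reverse of this string. This is the prefix code of Elias \cite{Elias} read backwards, so no $c_k$ is a suffix of another. Also
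\begin{equation}\label{code}
|c_k|=2\lfloor\log k\rfloor+1\le k-1,\qquad \frac1{2k^2}\le2^{-|c_k|}\le\frac{2}{k^2}.
\end{equation}
A binary string is {\em $k$-reserved} if $k\ge8$ and the string ends with $c_k$.

\begin{definition}
Independently for each $k\ge1$, choose $\pi_k$ uniformly among the permutations of $Z_2^{k-1}$ that fix all $k$-reserved strings. Let $R_n$ be the $n$-dimensional duplicube of $(\pi_k)$.
\end{definition}

An edge of level $k$ in $R_n$ has either two $k$-reserved ends or none. In the first case the edge is {\em reserved}. Every vertex lies on at most one reserved edge. A walk is {\em free} if it uses no reserved edge. To treat the two models together, we declare that in $G_n$ no vertex or edge is reserved.

\section{The diameter of $T_n$}

Let $\rho(n)$ be the least $D$ with $\mu(n,D)\ge0.98n$. By (\ref{step}), we have $\lambda(n)\le\rho(n)\le\lambda(n)+1$ for $n\ge2$. Since $\mu(n+1,D)<\mu(n,D)$ for $D\le n/2$, the function $\rho$ is nondecreasing for large $n$.

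\begin{theorem}\label{main}
There is a sequence of permutations whose duplicubes $T_n$ satisfy
$$\lambda(n)\le\diam(T_n)\le\rho(n)\le\lambda(n)+1$$
for all sufficiently large $n$.
\end{theorem}

We shall obtain $T_n$ from $R_n$ by rewiring reserved edges. First we study free walks. Let
$$\tau(n)=\frac{n}{\log n}-\frac{n}{\log^2 n}.$$
An outcome of $G_n$ or $R_n$ is {\em expanding} if for every vertex $v$ there are pairwise disjoint sets $S_t(v)$, $0\le t\le\tau(n)$, such that
$$|S_t(v)|\ge\left(1-\frac{9t}{n}\right)n^t$$
and every vertex of $S_t(v)$ is the end of a free walk of length $t$ from $v$.

\begin{lem}\label{growth}
For large $n$, each of $G_n$ and $R_n$ is expanding with probability at least $1-n^{-2n}$.
\end{lem}

\begin{proof}
For $0\le k\le n$, let $L_k=\max\{1,\lfloor k/\log n\rfloor-5\}$. For every vertex $v$ we define a set $C_k(v)$ of words over $[k]$ of length at most $L_k$. The set $C_0(v)$ contains only the empty word. For $k\ge1$, the set $C_k(v)$ is the final value of $C$ in the following {\em procedure for $(v,k)$}. At all times $U$ denotes $\{v\cdot w:w\in C\}$.

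Start with $C=C_{k-1}(v)$ and perform rounds $s=0,1,\dots,L_k-1$. In round $s$, {\em treat} in lexicographic order every word $p\in C$ of length $s$ such that $p$ does not end with $k$ and $v\cdot p$ is not $k$-reserved. To treat $p$, put $z=v\cdot pk$ and consider all words $u$ over $[k-1]$ with $|pku|\le L_k$, including the empty word.
\begin{itemize}
\item Call $pku$ {\em blocked} if $z\cdot u\in U$ and $z\cdot u'\notin U$ for every prefix $u'\ne u$ of $u$.
\item Call $pku$ {\em accepted} if $u\in C_{k-1}(z)$ and $z\cdot u'\notin U$ for every prefix $u'$ of $u$, including the empty word and $u$ itself.
\end{itemize}
Then add all the accepted words to $C$.

Words added in round $s$ are longer than $s$. By induction on $k$, the words of $C_k(v)$ give free walks from $v$ with pairwise distinct ends. For a treated word $p$, let $b(p)$ be the sum of $n^{-|w|}$ over the words $w$ blocked while $p$ is treated. Let $\beta_k(v)=\sum_p b(p)$, summed over all words treated in the procedure for $(v,k)$.

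\begin{claim}\label{weight}
With probability at least $1-n^{-2n}$, every vertex $v$ satisfies $\sum_{k=1}^n\beta_k(v)\le6/n$.
\end{claim}
\begin{proof}
Fix $v$ and $k$, and let $Q$ be the $k$-subcube containing $v$. For a given $p$, no blocked word $pku$ is a prefix of another. So $b(p)\le n^{-|p|-1}$, with equality if $z\in U$. If $p$ is empty, then $b(p)=0$: at that time $U$ lies in the half of $Q$ containing $v$, while every $z\cdot u$ lies in the other half.

Call a treated word $p$ {\em fresh} if the level $k$ edge at $v\cdot p$ is not the level $k$ edge at $v\cdot p'$ for a word $p'$ treated earlier. Suppose $p$ is not fresh, and let $p'$ be such an earlier word. Distinct words of $C$ have distinct ends. So $v\cdot p'k=v\cdot p$, the word $p'$ is fresh, and $p'$ determines $p$. When $p'$ was treated, $v\cdot p$ was already in $U$. Otherwise $p'k$ would have been accepted, and then $p=p'k$ would not have been treated. Hence $b(p')=n^{-|p'|-1}\ge b(p)$. It follows that
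\begin{equation}\label{fresh}
\beta_k(v)\le\frac{2Y_k}{n^2},\qquad\text{where } Y_k=\sum_{p\text{ fresh}}n^2b(p).
\end{equation}
Every term of $Y_k$ lies in $[0,1]$.

Condition on the graphs induced by the halves of $Q$. They determine $C_{k-1}(z)$ for all $z\in Q$, and also $Y_1,\dots,Y_{k-1}$. We show that under this conditioning
\begin{equation}\label{moment}
\E\, n^{Y_k}\le e^{16/n}.
\end{equation}
If $L_k=1$, then $Y_k=0$. Otherwise $|U|\le2n^{L_k}\le2^{k+1}/n^5$ throughout the procedure. Reveal the level $k$ edges of $Q$ only when the procedure needs them; at most $|U|$ have been revealed at any time. When a fresh word $p$ is treated, $z$ is uniform among the vertices of the opposite half that are neither $k$-reserved nor on a revealed edge. There are at least $2^{k-2}-|U|\ge2^{k-3}$ of these. By Observation \ref{obs}, for each fixed $u$ the probability that $z\cdot u\in U$ is at most $|U|/2^{k-3}\le16/n^5$. Thus, given everything revealed before $p$ is treated,
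$$\E\, n^2b(p)\le n^{1-|p|}\sum_{\ell=0}^{L_k-1}\frac{(k-1)^\ell}{n^\ell}\cdot\frac{16}{n^5}\le16n^{-|p|-3}.$$
As $n^\xi\le1+n\xi$ for $0\le\xi\le1$, the conditional expectation of $n^{n^2b(p)}$ is at most $\exp(16n^{-|p|-2})$. Now go through all words $p$ over $[k]$ of length less than $L_k$, by length and then lexicographically, counting a term $0$ for those that are not treated or not fresh. Since $\sum_p n^{-|p|}\le L_k\le n$, successive conditioning gives (\ref{moment}).

Applying (\ref{moment}) for $k=n,n-1,\dots,1$ in turn, we get $\E\, n^{Y_1+\dots+Y_n}\le e^{16}$. So $Y_1+\dots+Y_n>3n$ has probability at most $e^{16}n^{-3n}$. The claim follows from (\ref{fresh}) and a union bound over the $2^n$ vertices.
\end{proof}

For a word $w$ and a vertex $v$, write $v_0=v$ and $v_i=v\cdot w[1,i]$. Say that $w$ is {\em clean at $v$} if
\begin{itemize}
\item[(a)] its walk from $v$ is free, and no two consecutive letters are equal;
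\item[(b)] every nonempty factor with largest letter $j$ has length at most $L_j$;
\item[(c)] no factor $w[i+1,i']$ is blocked in the procedure for $(v_i,j)$, for any $j$.
\end{itemize}
Every factor $w[i+1,i']$ of such a word is clean at $v_i$.

\begin{claim}\label{clean}
If a word $w$ over $[k]$ is clean at $v$, then $w\in C_k(v)$.
\end{claim}
\begin{proof}
We use induction on $k$, and for fixed $k$ on $|w|$. The case $k=0$ is trivial. If $k$ does not occur in $w$, then $w\in C_{k-1}(v)\subseteq C_k(v)$. Otherwise write $w=pku$ with $u$ over $[k-1]$, and let $z=v\cdot pk$. By induction, $p\in C_k(v)$ and $u\in C_{k-1}(z)$. By (b) we have $|w|\le L_k$, and by (a) the word $p$ is treated in round $|p|$. If at that time $z\cdot u'\in U$ for some prefix $u'$ of $u$, then the shortest such prefix gives a blocked word $pku'$, contrary to (c). So $w$ is accepted.
\end{proof}

Fix an outcome for which the conclusion of Claim \ref{weight} holds, a vertex $v$ and an integer $t\le\tau(n)$. Choose $w$ uniformly from $[n]^t$. Each vertex lies on at most one reserved edge, so (a) fails with probability at most $2t/n$. Given $w[1,i]$, the probability that the rest of $w$ begins with a word blocked for some $(v_i,j)$ is at most $\sum_j\beta_j(v_i)$. So (c) fails with probability at most $6t/n$.

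A factor that violates (b) has length $\ell\ge2$, and all its letters are less than $(\ell+5)\log n$. So (b) fails with probability at most
$$t\sum_{\ell=2}^{t}\left(\frac{(\ell+5)\log n}{n}\right)^{\ell}.$$
For large $n$, the fraction is at most $n^{-2/3}$ when $\ell\le n^{1/4}$, and at most $1-1/(2\log n)$ when $\ell\le\tau(n)$. The sum is therefore at most $2n^{-4/3}+n\exp(-n^{1/4}/(2\log n))\le1/n$.

Thus at least $(1-9t/n)n^t$ words of length $t$ are clean at $v$. By Claim \ref{clean}, the sets $S_t(v)=\{v\cdot w:w\in C_n(v),\ |w|=t\}$ have the required properties.
\end{proof}

We next use the top matching to link the two halves. Say that the halves of $G_n$ or $R_n$ are {\em good} if both are expanding, as cubes of dimension $n-1$, and every vertex has at most $3n/\log n$ neighbours in its own half that are $n$-reserved. For $G_n$ the second condition is vacuous.

\begin{lem}\label{good}
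For large $n$, the halves of $R_n$ are good with probability at least $1-2^{-n/2}$.
\end{lem}
\begin{proof}
Fix a vertex $v$ and consider the levels $k$ with $|c_n|<k<n$ for which $v$ is not $k$-reserved. This omits only $O(\log n)$ levels. For the levels considered, the vertices $v\cdot k$ are independent, and each is uniform on a set comprising at least half of a $(k-1)$-subcube. By (\ref{code}), each is $n$-reserved with probability at most $4/n^2$. The probability that at least $r=\lceil2n/\log n\rceil$ of them are $n$-reserved is at most $(4/n)^r=2^{-2n+o(n)}$. Now take a union bound over $v$ and apply Lemma \ref{growth} to $R_{n-1}$.
\end{proof}

\begin{lem}\label{link}
Let $\varepsilon>0$, let $n$ be sufficiently large, and let $D$ be an integer with $|D-n/\log n|\le4$. Condition on the two halves of $G_n$ or $R_n$, and suppose they are good. If $x$ and $y$ lie in different halves, then the probability that no free walk of length at most $D$ joins them is at most $\exp(-(1-\varepsilon)\mu(n,D))$.
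\end{lem}
\begin{proof}
For $v\in\{x,y\}$ and $1\le t\le\tau(n-1)$, take the set $S_t(v)$ in the half containing $v$, and let $S'_t(v)$ be the set of its vertices that are not $n$-reserved. At most $n^{t-1}\cdot3n/\log n$ vertices are removed. Since $t=o(n)$, we have $(1-o(1))n^t\le|S'_t(v)|\le n^t$ uniformly in $t$.

Let $I$ be the set of integers $s$ with $D-1-\tau(n-1)\le s\le(D-3)/2$. Its elements are positive, and $|I|=(1/2-o(1))D$. For $s\in I$, call each vertex of $S'_s(x)$ a {\em source} with {\em target set} $S'_{D-1-s}(y)$, and each vertex of $S'_s(y)$ a source with target set $S'_{D-1-s}(x)$. There are at most $4n^{(D-3)/2}$ sources, whereas every target set has at least $(1-o(1))n^{(D+1)/2}$ vertices.

Reveal the level $n$ neighbours of the sources one at a time. Stop as soon as a source is matched to another source or to a vertex of its target set. In either case we have a free walk of length at most $D$ from $x$ to $y$. Until we stop, each source is still unmatched when its turn comes, and only a fraction $o(1)$ of its target set has been matched. So a source with index $s$ stops the process with conditional probability at least $(1-o(1))n^{D-1-s}/2^{n-1}$. The probability that we never stop is at most
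\[
\exp\left(-(1-o(1))\sum_{s\in I}\frac{2n^s\cdot n^{D-1-s}}{2^{n-1}}\right)=\exp\bigl(-(1-o(1))\mu(n,D)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The lower bound is Lemma \ref{lower}. Call two vertices in different halves of $R_n$ a {\em far pair} if no free walk of length at most $\rho(n)$ joins them. Consider the following statements.
\begin{itemize}
\item[(i)] $R_n$ has at most $2^{0.59n}$ far pairs.
\item[(ii)] Any two vertices in different halves of $R_n$ are joined by a free walk of length at most $\rho(n)+1$.
\end{itemize}
Suppose $n$ is large and the halves are good. By (\ref{lambda}), Lemma \ref{link} applies to $D=\rho(n)$ and $D=\rho(n)+1$; take $\varepsilon=0.001$. The expected number of far pairs is at most $4^ne^{-0.979n}\le2^{0.588n}$, so (i) fails with probability at most $2^{-0.002n}$. By (\ref{step}), statement (ii) fails with probability at most $4^ne^{-0.9n^2}$. By Lemma \ref{good} and the Borel--Cantelli lemma, almost surely (i) and (ii) hold for all large $n$. Fix a sequence $(\pi_k)$ for which they hold for all $n\ge n_0$, where $n_0$ is also large enough for the estimates below.

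For $n<n_0$ put $\phi_n=\pi_n$. For $n\ge n_0$ we define $\phi_n$ by rematching the $n$-reserved vertices of $Z_2^n$. Let $a=\lceil0.3n\rceil$ and $b=\lceil0.6n\rceil$. Call the $a$-subcubes {\em small cells} and the $b$-subcubes {\em large cells}. By (\ref{code}), the number of $n$-reserved vertices is more than $2^{0.295n+1}$ in each small cell and more than $2^{0.59n+1}$ in each large cell.

Form a simple graph $F$ on the small cells, in which two cells are adjacent if some far pair has one vertex in each. By (i), $F$ has $m\le2^{0.59n}$ edges. Every subgraph of $F$ has a vertex of degree at most $\sqrt{2m}$. Deleting such vertices one by one gives an orientation of $F$ with all out-degrees at most $\sqrt{2m}\le2^{0.295n+1}$.

For each arc $A\to B$ choose an $n$-reserved vertex in $A$. After all these choices, choose for each arc $A\to B$ an $n$-reserved vertex in the large cell containing $B$. The bounds above allow all $2m$ chosen vertices to be distinct. The two vertices chosen for an arc lie in different halves. Match them, and extend the result arbitrarily to a perfect matching between the $n$-reserved vertices of the two halves. Together with the unreserved level $n$ edges of $R_n$, this defines $\phi_n$.

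Let $T_n$ be the $n$-dimensional duplicube of $(\phi_k)$, and let $d_n=\diam(T_n)$. Each $\phi_k$ agrees with $\pi_k$ outside the $k$-reserved strings, so every free walk of $R_n$ is a walk of $T_n$. By (ii), $d_n\le\max\{d_{n-1},\rho(n)+1\}$ for $n\ge n_0$. As $\rho$ is nondecreasing from $n_0$ on,
$$d_n\le\max\{n_0,\rho(n)+1\}=(1+o(1))\frac{n}{\log n}.$$
For every far pair, $T_n$ has an edge from the small cell of one of its vertices to the large cell of the other. These cells induce copies of $T_a$ and $T_b$. So the distance in $T_n$ between the two vertices is at most
$$d_a+1+d_b\le(0.9+o(1))\frac{n}{\log n},$$
which is less than $\rho(n)$ for all $n\ge n_1$, for some $n_1\ge n_0$. Every other pair of vertices in different halves is at distance at most $\rho(n)$ by definition. Hence $d_n\le\max\{d_{n-1},\rho(n)\}$ for $n\ge n_1$. It follows that $d_n\le\max\{n_1,\rho(n)\}$, which equals $\rho(n)$ for large $n$.
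\end{proof}

\begin{cor}\label{exact}
For all large $n$, the minimum diameter of an $n$-dimensional BC graph is $\lambda(n)$ or $\lambda(n)+1$. For infinitely many $n$, the minimum is $\lambda(n)$ and is attained by $T_n$.
\end{cor}
\begin{proof}
The first statement follows from Lemma \ref{lower} and Theorem \ref{main}. For the second, it suffices to find infinitely many $n$ for which some integer $D$ satisfies $0.98n\le\mu(n,D)\le n$. Indeed, (\ref{step}) then gives $\mu(n,D-1)<1$, so $\rho(n)\le D\le\lambda(n)$.

Let $f(x,y)=\log y+(y-2)\log x-x+1$, so that $f(n,D)=\log(\mu(n,D)/n)$. For large real $y$ we have $f(2y,y)>0$, and $-1<\partial f/\partial x<-1/4$ for $x\ge2y$. So $f(\cdot,y)$ has a unique zero $g(y)>2y$, and $g(y)\sim y\log y$. Implicit differentiation gives
$$g'(y)=\frac{\log g(y)+1/(y\ln2)}{1-(y-2)/(g(y)\ln2)}\sim\log y,\qquad g''(y)=O(1/y).$$
Thus $\Delta(D)=g(D+1)-g(D)$ tends to infinity, while $\Delta(D+1)-\Delta(D)$ tends to $0$. There are therefore infinitely many runs of $100$ consecutive integers $D$ on which the fractional part of $\Delta(D)$ lies in $(0.01,0.02)$. Along such a run, $g(D)$ modulo $1$ goes all the way round the circle in steps shorter than $0.02$. So the fractional part of $g(D)$ is at least $0.98$ for infinitely many $D$. For these $D$ and $n=\lceil g(D)\rceil$ we have $-0.02\le f(n,D)\le0$, and $2^{-0.02}>0.98$.
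\end{proof}

\section{The diameter of $G_n$}

\begin{theorem}\label{random}
With probability $1-o(1)$, a random twisted hypercube $G_n$ satisfies
$$\left\lceil\frac{n-5}{\log n}\right\rceil+1\le\diam(G_n)\le\left\lceil\frac{n+\log\log n}{\log n}\right\rceil+1.$$
\end{theorem}
\begin{proof}
We begin with the upper bound. Let $D=\lceil(n+\log\log n)/\log n\rceil+1$. By (\ref{step}) and (\ref{lambda}), $\mu(n,D)\ge2n$. Also $\mu(D,D)\ge2n$ for large $n$, and $\log\mu(m,D)$ is concave in $m$. Hence $\mu(m,D)\ge2n$ for $D\le m\le n$. For such $m$, let $D_m\le D$ be the least integer with $\mu(m,D_m)\ge2n$. As $2n\le m^2$, we have $\lambda(m)\le D_m\le\lambda(m)+2$, and so $|D_m-m/\log m|\le4$.

Every subcube of $G_n$ is itself a random twisted hypercube. By Lemma \ref{growth}, the probability that some subcube of dimension at least $D-1$ is not expanding is at most
$$2^{n+1}(D-1)^{-2(D-1)}=2^{-n+o(n)}.$$
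Given vertices $x$ and $y$, let $Q$ be the smallest subcube containing both, and let $m$ be its dimension. If $m\le D$, their distance is at most $D$ by Observation \ref{obs}. Otherwise apply Lemma \ref{link} to $Q$ and $D_m$. The probability that the halves of $Q$ are expanding and the distance exceeds $D$ is at most $e^{-1.9n}$. Since $4^ne^{-1.9n}=o(1)$, the upper bound follows.

For the lower bound, now let $D=\lfloor(n-5)/\log n\rfloor+1$ and $N=2^{n-1}$, so that $n^{D-1}\le N/16$. It suffices to show that $\diam(G_n)>D$ with probability $1-o(1)$. Condition on the two halves, which may be arbitrary, and let $M$ be the uniform matching between them.

\begin{claim}
If $x$ and $y$ lie in different halves, their distance exceeds $D$ with probability at least $4^{-(D+1)}$.
\end{claim}
\begin{proof}
We reveal edges of $M$ one at a time. Let $\Gamma$ consist of the two halves and the edges revealed so far. The {\em depth} of a vertex is its distance from $\{x,y\}$ in $\Gamma$; at most $4n^r$ vertices have depth at most $r$. In round $s$, for $s=0,\dots,\lfloor(D-1)/2\rfloor$, as long as there is an unmatched vertex $u$ of depth $s$, reveal its partner $z$.

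By induction, all unmatched vertices have depth at least $s$ during round $s$, and the edges revealed in this round do not change the set of vertices of depth at most $s$. So round $s$ has at most $4n^s$ steps, and there are fewer than $N/2$ steps in total. Call a step of round $s$ {\em bad} if $z$ had depth at most $D-1-s$ before the step. Its conditional probability of being bad is at most $4n^{D-1-s}/(N/2)\le n^{-s}/2$. Thus, whatever happened earlier, round $s$ has no bad step with probability at least $(1-n^{-s}/2)^{4n^s}\ge1/16$. There are at most $(D+1)/2$ rounds, so with probability at least $4^{-(D+1)}$ no step is bad.

Suppose no step is bad. Initially $\Gamma$ has no path from $x$ to $y$, and only a bad step can create the first such path of length at most $D$. At the end, all unmatched vertices have depth at least $D/2$. So a path from $x$ to $y$ that uses an unrevealed edge has length at least $D/2+1+D/2>D$.
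\end{proof}

Let $Z$ be the number of pairs in different halves at distance more than $D$. By the claim, $\E Z\ge N^24^{-(D+1)}$. Exchanging the partners of two vertices in $M$ removes two edges and adds two. A given edge lies on at most $2\sum_{t\le D}tn^{t-1}\le4Dn^{D-1}$ walks of length at most $D$, so the exchange alters $Z$ by at most $16Dn^{D-1}\le DN$. The usual martingale for a random permutation \cite{Maurey}, which reveals the $N$ partners in turn, therefore has increments bounded by $DN$. Hence $\operatorname{Var}Z\le D^2N^3$, and Chebyshev's inequality shows that $Z=0$ has probability at most $D^216^{D+1}/N=o(1)$.
\end{proof}

\begin{cor}
The diameter of $G_n$ is concentrated on at most two consecutive values. As $n\to\infty$ through a set of density one, it equals $\lceil n/\log n\rceil+1$ with probability $1-o(1)$.
\end{cor}
\begin{proof}
The interval $[(n-5)/\log n,\,(n+\log\log n)/\log n]$ has length $o(1)$, so the bounds in Theorem \ref{random} differ by at most $1$ for large $n$. Both equal $\lceil n/\log n\rceil+1$ unless the interval contains an integer. The increments of $n/\log n$ are $(1+o(1))/\log n$, so each integer lies in the interval for $O(\log\log X)$ values of $n\le X$. Only $O(X/\log X)$ integers are relevant, which leaves $o(X)$ exceptional values of $n\le X$.
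\end{proof}

\section{Some questions and an explicit family}

Corollary \ref{exact} leaves two candidates for the minimum diameter, and for most $n$ we cannot decide between them.

\begin{question}
For which $n$ is there an $n$-dimensional BC graph of diameter $\lambda(n)$?
\end{question}

The theorem of \cite{DPPQWZ} gives more than a bound on the diameter: it provides $n$ internally disjoint short paths between any two vertices.

\begin{question}
Are there BC graphs in which any two vertices are joined by $n$ internally disjoint paths of length at most $n/\log n+O(1)$?
\end{question}

An advantage of the Z-cubes over $T_n$ is that their matchings are given by a formula. We close with an explicit family that removes the factor $\log\log n$ from their error term and admits efficient routing. As in \cite{Zhu}, a few bits control how an edge changes a block of about $\log n$ other bits. Here the control bits select the block, much as the position on a cycle selects a bit in the cube-connected cycles \cite{PV}, and the level of the edge determines what is added to the block.

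Number the positions of a string $1,2,\dots$ from the right. The perfect squares are {\em control positions}. The bits at the odd squares form the binary expansion of an integer $b$, and those at the even squares form that of an integer $p$, least significant digit first. The other positions $e_0<e_1<\cdots$ are {\em data positions}, and the bit at $e_i$ is {\em data bit $i$}.

\begin{definition}
If $k$ is a square, let $\psi_k$ be the identity on $Z_2^{k-1}$. If $k=e_i$ and $x\in Z_2^{k-1}$, read $b$ and $p$ from $x$, and let $q\in\{p-1,p\}$ have the parity of $i$. If $q\ge0$, $(q+1)b\le i$, and $q+1$ fits in the even square positions of $x$, then $\psi_k(x)$ is obtained from $x$ by
\begin{itemize}
\item replacing $p$ by the other element of $\{q,q+1\}$, and
\item adding the $b$ lowest binary digits of $\lfloor i/2\rfloor$, modulo $2$, to the data bits $qb,\dots,qb+b-1$.
\end{itemize}
Otherwise $\psi_k(x)=x$. Let $X_n$ be the $n$-dimensional duplicube of $(\psi_k)$.
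\end{definition}

These operations preserve $b$ and $q$, so $\psi_k$ is an involution. Crossing an edge of level $k$ in either direction therefore flips position $k$ and applies $\psi_k$ to the lower positions.

\begin{theorem}
Any two vertices of $X_n$ are joined by a walk of length at most $n/\log n+O(n/\log^2n)$, which can be computed in time polynomial in $n$.
\end{theorem}
\begin{proof}
Let $n$ be large, and let $m=n-\lfloor\sqrt n\rfloor$ be the number of data bits. A bit is {\em correct} if it agrees with the destination. Any control bit can be flipped in one step with no other effect. First set all control bits to $0$.

For $j=\lfloor\log m\rfloor$ down to $j_0=\lceil(\log n)/2\rceil$, phase $j$ corrects the data bits indexed by
$$J_j=\{i\ge0: m-2^{j+1}\le i<m-2^j\}.$$
Skip the phase if $J_j$ is empty. Otherwise set $b=j-2$ and $p=\lfloor(\min J_j)/b\rfloor$, in $O(\log n)$ steps, and repeat the following while $pb<m-2^j$. The integers $i$ with $m-2^{j-1}\le i<m$ cover all residues modulo $2^{b+1}$. Choose one that has the parity of $p$ and for which the $b$ lowest digits of $\lfloor i/2\rfloor$ are the correction needed in the data bits $pb,\dots,pb+b-1$. Cross the edge of level $e_i$.

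Here $(p+1)b<m-2^j+b\le i$. Also $e_i\ge m/2$, while $b$, $p$ and $p+1$ need only positions of size $O(\log^2n)$. So the step corrects the block, increases $p$ by one, and flips data bit $i$, which lies beyond the block. Thus phase $j$ takes at most $|J_j|/(j-2)+O(\log n)$ steps, and afterwards all data bits of index less than $m-2^j$ are correct.

After the last phase set $b=0$. An edge of level $e_i$ now changes neither $b$ nor any data bit other than bit $i$. Correct the remaining $O(\sqrt n)$ data bits one at a time, and then the control bits. Since $\sum_j|J_j|\le n$ and $|J_j|\le2^j$, the total length is at most
\[
\sum_j\frac{|J_j|}{j-2}+O(\sqrt n)\le\frac{n}{\log n}+\sum_{j=j_0}^{\lfloor\log m\rfloor}\frac{2^j(\log n-j+2)}{(j-2)\log n}+O(\sqrt n)=\frac{n}{\log n}+O\left(\frac{n}{\log^2n}\right).
\]
Each step is clearly computable in time polynomial in $n$.
\end{proof}

There is still a wide gap between this bound and Theorem \ref{main}.

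\begin{question}
Is there a family of BC graphs in which a path of length at most $n/\log n+O(1)$ between any two given vertices can be found in time polynomial in $n$?
\end{question}

\end{document}
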